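\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\M}{\mathrm M}
\newcommand{\U}{\mathrm U}
\newcommand{\Cs}{\mathrm C^*}
\newcommand{\fr}{\mathbin{*_{\mathrm r}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\au}{\approx_{\mathrm u}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\End}{End}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
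\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em,itemsep=2pt}

\title[A short proof of the classification of reduced free products]
{A short proof of the classification of reduced free products of nuclear
$\mathrm C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $D$ be the reduced free product of countably many copies of
$\mathrm C([0,1])$ with Lebesgue measure. Elliott, Li and Niu have shown
that reduced free products of faithfully tracial nuclear UCT
$\Cs$-algebras, with $D$ as an extra free factor, are determined by their
Elliott invariants. We give a short proof. Embeddings of nuclear UCT
algebras are lifted through maps that are isomorphisms on $\K$-theory, and
approximate Nielsen moves of Haar unitaries in $D$ are constructed by free
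averaging. One intertwining then treats all the free factors together.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Hirshberg and Phillips \cite{HP} showed that uniqueness theorems for maps
out of nuclear $\Cs$-algebras can produce isomorphisms between infinite
reduced free products, although these products are not nuclear. Elliott, Li
and Niu \cite{ELN} went on to classify a large class of such products by
their Elliott invariants. This paper gives a short proof of their theorem.

The invariant itself is well understood. Simplicity and uniqueness of the
trace are due to Avitzour \cite{Avitzour}, and stable rank one to Dykema,
Haagerup and R\o rdam \cite{DHR}. Strict comparison follows from Robert's
work on selflessness \cite{Robert}, and the $\K$-groups are computed by
Fima and Germain \cite{FG}. Shlyakhtenko \cite{Sh}, building on OpenAI's
isomorphism of the free group factors \cite{OpenAI}, proved that a free
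product of two algebras with Haar unitaries absorbs a free semicircular
family.

A \emph{traced algebra} is a separable unital $\Cs$-algebra with a chosen
faithful tracial state $\tau$. Its \emph{data} are
$(\K_0,[1],\K_1,\tau_*)$. A morphism of data is a pair of group
homomorphisms preserving $[1]$ and $\tau_*$. A \emph{core} is a simple,
infinite-dimensional, monotracial, nuclear, $\mathcal Z$-stable traced
algebra satisfying the UCT. We write $P_{\mathcal A}$ for the reduced free
product of a family $\mathcal A$ of traced algebras. The \emph{reservoir}
$D$ is the reduced free product of countably many copies of
$\mathrm C([0,1])$ with Lebesgue measure.

A \emph{standard block} is a commutative traced algebra whose spectrum is
one of
\[
 [0,1],\quad [0,1]\sqcup[0,1],\quad S^1,\quad S^2,\quad
 T_{\mathrm{II},m}=S^1\cup_m e^2,\quad
 T_{\mathrm{III},m}=S^2\cup_m e^3\qquad(m\ge2).
\]
A \emph{Moore corner} is an algebra
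$\Gamma(\End(\mathbf 1^{d-1}\oplus L))$, where $L$ is a line bundle over a
finite wedge of spaces $T_{\mathrm{II},m}$. The empty wedge is a point.

\begin{introtheorem}[Elliott--Li--Niu]\label{thm:main}
Let $\mathcal A$ and $\mathcal B$ be nonempty finite or countable families
of nuclear traced algebras satisfying the UCT. Set
$A=P_{\mathcal A}\fr D$ and $B=P_{\mathcal B}\fr D$.
\begin{enumerate}
\item $A\cong F\fr D$ for a core $F$ with the data of $P_{\mathcal A}$.
\item Each unital morphism $\Ell(A)\to\Ell(B)$ comes from a unital
embedding, and each isomorphism comes from an isomorphism. Thus $A\cong B$
if and only if $\Ell(A)\cong\Ell(B)$.
\item If two distinct members of $\mathcal A$ contain Haar unitaries, then
$P_{\mathcal A}\cong A$. For such families the factor $D$ may therefore be
omitted.
\item Each nonzero corner $p\M_n(A)p$ is isomorphic to $E\fr D$ for a core
$E$. Hence every unital algebra strongly Morita equivalent to $A$ lies in
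the same class.
\item The invariants that occur are the monotracial ones with countable
$\K$-groups, a pairing $\rho:\K_0\to\R$ with $\rho([1])=1$, and
$\K_0^+=\{0\}\cup\{\rho>0\}$. Each is the invariant of $F\fr\mathcal Z$ for
a core $F$.
\item $A$ is an inductive limit of finite free products of type~I traced
algebras, under unital trace-preserving embeddings. If $\K_0(A)$ is finitely
generated of rank $r$, then $A$ is a free product of $\max\{2,r\}$ type~I
traced algebras. If $\K_1(A)$ is finitely generated too, then $A$ is a
finite free product of standard blocks and a Moore corner.
\end{enumerate}
\end{introtheorem}

\begin{introcorollary}[Elliott--Li--Niu]\label{cor:comm}
For families of commutative algebras, the invariants that occur are those in
Theorem~\ref{thm:main}\textup{(v)} with $\K_0=G\oplus H$, where $G$ is free
with a basis containing $[1]$ and $\rho(H)=0$. All the models in
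\textup{(vi)} can then be taken commutative. Only standard blocks are needed
in the inductive limit and in the last model. Part \textup{(iii)} applies
whenever two of the measures are nonatomic.
\end{introcorollary}

The main point is (i). Let $P$ be the free product of the algebras $A_i$,
and let $F$ be a core with the same data. Nuclear classification embeds each
$A_i$ in $F$. Conjugating the images by free Haar unitaries $u_i\in D$ makes
them free, and gives an embedding $f:P\to F\fr D$. Our first ingredient
supplies a map in the other direction. Call an algebra \emph{stabilized} if
it has the form $M\fr D$ for an exact traced algebra $M$.

\begin{introtheorem}[Lifting]\label{thm:lift}
Let $f:T\to T'$ be a unital embedding of stabilized algebras that induces an
isomorphism on $\K_*$. Let $E$ be a nuclear traced algebra satisfying the
UCT. Then $\phi\mapsto f\phi$ is a bijection between the approximate unitary
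equivalence classes of unital trace-preserving embeddings $E\to T$ and those
of such embeddings $E\to T'$.
\end{introtheorem}

The composite of $f$ with the map so obtained is approximately
$\Ad(u_iw_i)$ on $A_i$, for certain unitaries $w_i$. We need an automorphism
with the same effect. If the $u_i$ generated free factors $\mathrm C(\T)$,
it would come from the Nielsen moves $u_i\mapsto u_iw_i$. In $D$ the
automorphism must also act on the logarithms of the $u_i$. The second
ingredient removes this difficulty.

\begin{introtheorem}[Nielsen moves]\label{thm:nielsen}
Let $M$ be a traced algebra, let $u\in\U_0(D)$ be a Haar unitary, and let
$w\in\U_0(M)$ and $\varepsilon>0$. There are a trace-preserving automorphism
$\theta$ of $M\fr D$, fixing $M$ pointwise, and a scalar $\lambda\in\T$ such
that $\|\theta(u)-\lambda uw\|<\varepsilon$.
\end{introtheorem}

Both composites are then limits of automorphisms, and Elliott's intertwining
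gives the isomorphism. The argument does not depend on the number of
factors, on their $\K_1$-groups, or on whether their units split. In
\cite[Sections~5--9]{ELN} these cases are handled in turn, using matrix
amplification, free products amalgamated over finite-dimensional algebras,
and a $\KK$-theoretic comparison of logarithms. None of those steps is
needed here. Total $\K$-theory and algebraic $\K_1$ do not appear either,
except inside the quoted theorem on embeddings into cores. We use no result
of \cite{ELN}, and we do not reprove its finer statements about total
invariants.

Several ideas come from earlier work. The passage through a core, the use of
Haar conjugation to create freeness, and the aim of approximating Nielsen
moves are taken from \cite{ELN}. The moves constructed there fix the
coefficient algebra only approximately. Applying uniqueness to one nuclear
factor and extending over a free complement is the method of \cite{HP}.
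Theorem~\ref{thm:lift} also follows from the embedding theorem of
\cite[Section~3]{ELN}. Our direct proof uses the trace-kernel method of
\cite{SchAF,CGSTW,KES} and Szab\'o's uniqueness theorem \cite{Szabo}, as
theirs does. It is shorter because it compares two $\KK$-groups without
computing either, in the manner of Schafhauser's rigidity theorem
\cite{SchKK}. The proof of Theorem~\ref{thm:nielsen} is a form of Powers
averaging \cite{Powers}. The idea of spreading a change along a long word is
also present, in a different form, in \cite{OpenAI,Sh}. It is reported in
\cite{ELN} that S.~White and seven collaborators proved the classification
theorem independently. Their proof was not available to us, so all
comparisons above are with \cite{ELN}.

Section~\ref{sec:prelim} lists the results that we quote.
Theorems~\ref{thm:lift} and~\ref{thm:nielsen} are proved in
Sections~\ref{sec:lift} and~\ref{sec:nielsen}. Section~\ref{sec:class}
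proves parts (i)--(iii) of Theorem~\ref{thm:main}.
Section~\ref{sec:range} deduces the other parts and
Corollary~\ref{cor:comm}.

\section{Preliminaries}\label{sec:prelim}

From now on an \emph{embedding} is a unital trace-preserving
$^*$-homomorphism defined on a traced algebra. It is automatically
injective. Isomorphisms preserve the chosen traces. An automorphism is
\emph{$\K$-trivial} if it acts as the identity on $\K_*$. We write $\au$ for
approximate unitary equivalence. Limits of maps are point-norm limits.

\subsection{Free products}
Since the traces are faithful, free subalgebras generate a copy of their
reduced free product. So embeddings of the factors with free images combine
to an embedding of the product, which depends continuously on them.
Partitioning the intervals writes $D$ as a free product of any finite or
countable number of copies of itself.

For a finite or countable free product $X$ of traced algebras $X_i$, the
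exact sequence of \cite{FG} and continuity give
\begin{equation}\label{eq:K}
 \K_0(X)=\Big(\bigoplus_i\K_0(X_i)\Big)\Big/
 \big\langle[1_{X_i}]-[1_{X_j}]\big\rangle,
 \qquad \K_1(X)=\bigoplus_i\K_1(X_i).
\end{equation}
In particular the factors generate $\K_*(X)$, and the inclusion
$X\to X\fr D$ identifies the data of the two algebras. We also use
Voiculescu's inequality \cite{Voiculescu}: free self-adjoint elements $y_k$
of trace zero satisfy
\begin{equation}\label{eq:voic}
 \|y_1+\dots+y_N\|\le3\sqrt N\max_k\|y_k\|.
\end{equation}

\begin{lemma}\label{lem:free}
Let $M$, $X$ and $Y$ be traced algebras.
\begin{enumerate}
\item If $z_i\in D$ are unitaries with $\tau(z_i^*z_j)=0$ for $i\ne j$, then
the subalgebras $z_iMz_i^*$ of $M\fr D$ are free.
\item For $a\in\U(X)$ and $b\in\U(Y)$ there is a $\K$-trivial automorphism
of $X\fr Y$ that is $\Ad(ba)$ on $X$ and the identity on $Y$. We call it a
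\emph{partial conjugation}.
\item If $D'$ is another copy of $D$, the inclusion
$X\fr D\to X\fr D\fr D'$ is a limit of isomorphisms that fix $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take an alternating product of centred elements of the algebras
$z_iMz_i^*$ and move its first unitary to the end. The result is an
alternating product of centred elements of $M$ and $D$, so its trace is
zero.

(ii) Take $\Ad(b)\circ(\Ad(a)\fr\Ad(b^*))$. It is $\K$-trivial by
\eqref{eq:K}.

(iii) Use bijections of the sets of intervals that fix the first $n$
intervals of $D$, and let $n\to\infty$.
\end{proof}

\subsection{Regularity and cores}
As in \cite{ELN}, a traced algebra is \emph{admissible} if it is simple,
exact, infinite-dimensional and monotracial, with stable rank one and strict
comparison. This property passes to matrix algebras. Stabilized algebras are
admissible by \cite{Avitzour,DHR,Dykema,Robert}; see \cite[Lemma~2.6]{HP}.
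Cores are admissible by \cite{Rordam}. Free products of nuclear traced
algebras are exact \cite{Dykema}.

Let $T$ be admissible. By stable rank one, projections in $\M_k(T)$ with the
same $\K_0$-class are unitarily equivalent, and
$\U(\M_k(T))/\U_0(\M_k(T))=\K_1(T)$ \cite{Rieffel}. By strict comparison, a
class $g\in\K_0(T)$ with $0<\tau_*(g)<k$ is represented by a projection in
$\M_k(T)$. Thus $\K_0(T)^+=\{0\}\cup\{\tau_*>0\}$. For admissible algebras,
a unital morphism of Elliott invariants is therefore the same as a morphism
of data.

We need two facts from the classification of nuclear algebras.

\begin{theorem}\label{thm:cores}
\leavevmode
\begin{enumerate}
\item Let $G_0,G_1$ be countable abelian groups, let $u\in G_0$, and let
$\rho:G_0\to\R$ be a homomorphism with $\rho(u)=1$. Then $(G_0,u,G_1,\rho)$
are the data of a core.
\item Let $E$ be a nuclear UCT traced algebra and $F$ a core. Every morphism
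from the data of $E$ to those of $F$ is induced by an embedding $E\to F$.
\end{enumerate}
\end{theorem}

Part (i) is the range theorem \cite{Elliott}, \cite[Theorem~13.50]{GLN} for
the cone $\{0\}\cup\{\rho>0\}$, followed by tensoring with $\mathcal Z$.
Part (ii) is a case of \cite[Theorem~B and Corollary~C]{CGSTW}.

\subsection{Absorbing extensions}
A $^*$-homomorphism is \emph{full} if the image of each nonzero element
generates the codomain as an ideal. A \emph{lift} always means a lift to a
$^*$-homomorphism.

\begin{theorem}\label{thm:absorb}
Let $E$ be separable and nuclear. Let $I\ne0$ be separable and stable, with
almost unperforated Cuntz semigroup. Let $\beta:E\to\mathcal M(I)/I$ be a
$^*$-homomorphism whose unital extension to the forced unitization of $E$ is
full.
\begin{enumerate}
\item If the class of $\beta$ in $\KK^1(E,I)$ is zero, then $\beta$ has a
lift $\psi:E\to\mathcal M(I)$.
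\item Given a lift $\psi$, every element of $\KK(E,I)$ is the class
$[\phi,\psi]$ of the Cuntz pair formed with another lift $\phi$.
\item Two lifts with $[\phi,\psi]=0$ are approximately unitarily equivalent
by unitaries in $1+I$.
\end{enumerate}
\end{theorem}

Here $I$ has the corona factorization property \cite{OPR}, so $\beta$ and
its lifts are absorbing \cite{EK}, \cite[Theorem~2.6]{Gabe}. Parts (i) and
(ii) are standard consequences of absorption; see \cite{Thomsen} and
\cite[Section~5]{CGSTW}. Part (iii) is \cite[Theorem~A]{Szabo}.

\section{Lifting of embeddings}\label{sec:lift}

\subsection{The trace-kernel extension}
Fix a free ultrafilter $\omega$ on $\N$. For admissible $T$, the norm and
tracial ultrapowers form an extension
\[
 0\longrightarrow J_T\longrightarrow T_\omega
 \xrightarrow{\ q\ }T^\omega\longrightarrow0 .
\]
The quotient is a $\mathrm{II}_1$ factor. So it is simple, its unitaries
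lift to $T_\omega$, the trace identifies $\K_0(T^\omega)$ with $\R$, and
$\K_1(T^\omega)=0$. By Connes' theorem \cite{Connes}, a nuclear traced
algebra has an embedding in $T^\omega$, unique up to unitary equivalence.
For maps from a separable algebra to $T_\omega$, a diagonal argument turns
approximate unitary equivalence into unitary equivalence.

Let $E$ be separable, unital and nuclear. We define $\KK^*(E,J_T)$ as the
direct limit of $\KK^*(E,I)$ over the separable subalgebras $I\subset J_T$.
Pulling the extension back along $\theta:E\to T^\omega$ gives a class
$e(\theta)\in\KK^1(E,J_T)$, which is zero if $\theta$ lifts to $T_\omega$.
Two lifts of $\theta$ give a class $[\phi,\psi]\in\KK(E,J_T)$. Both classes
are natural in $T$. The second satisfies
$[\phi,\chi]=[\phi,\psi]+[\psi,\chi]$. It vanishes if the two lifts are
homotopic through lifts, or are conjugate by a unitary in $1+J_T$.

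\begin{lemma}\label{lem:lifts}
Let $\theta:E\to T^\omega$ be an injective $^*$-homomorphism.
\begin{enumerate}
\item If $\theta(1)\ne1$ and $e(\theta)=0$, then $\theta$ has a lift $\psi$,
and every element of $\KK(E,J_T)$ equals $[\phi,\psi]$ for some lift $\phi$.
\item Let $\phi,\psi$ be lifts with $[\phi,\psi]=0$. If $\theta(1)\ne1$, or
if both lifts are unital, then they are unitarily equivalent.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $\theta(1)\neq1$. By
\cite[Propositions~2.4 and~2.5]{KES}, every separable subset of $J_T$ lies
in a separable stable subalgebra, and also in a separable subalgebra with
almost unperforated Cuntz semigroup. Every separable subset of $T^\omega$
lies in a separable simple unital subalgebra. These three properties pass to
sequential inductive limits. Enlarging in turn, we obtain a separable unital
subalgebra $S\subset T_\omega$ such that $I=S\cap J_T$ is as in
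Theorem~\ref{thm:absorb} and $q(S)$ is simple. We may take $S$ large enough
that $\theta(E)\subset q(S)$, that the given lifts map into $S$, and that
the given classes and equalities are defined over $I$.

The unitization of $\theta$ is injective, hence full in $q(S)$. Its
composite with the unital Busby map $q(S)\to\mathcal M(I)/I$ is then full.
Since $S$ is the pullback of $\mathcal M(I)$ and $q(S)$ over
$\mathcal M(I)/I$, lifts of $\theta$ to $S$ correspond to lifts of this
composite to $\mathcal M(I)$. The correspondence preserves the difference of
two lifts, which lies in $I$. Both assertions now follow from
Theorem~\ref{thm:absorb}.

If $\phi$ and $\psi$ are unital, apply this to $\phi\oplus0$ and
$\psi\oplus0$ over $\M_2(T)$. The conjugating unitary commutes with
$1\oplus0$, and its corner conjugates $\phi$ to $\psi$.
\end{proof}

The next lemma is close to the main argument of \cite{KES}.

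\begin{lemma}\label{lem:haar}
Let $T$ be admissible and let $u,v\in\U_0(T)$ be Haar unitaries. Then
$u\au\lambda v$ for some $\lambda\in\T$.
\end{lemma}
\begin{proof}
Write $u$ and $v$ as products of exponentials $e^{2\pi ih}$ with $h=h^*$.
After multiplying $v$ by a scalar, the traces of the exponents have the same
sum for $u$ and for $v$. After conjugating $v$ in $T_\omega$, we also have
$q(u)=q(v)$. Then
\[
 y=uv^*=\prod_je^{2\pi ih_j}\in1+J_T,\qquad\sum_j\tau(h_j)=0 .
\]
The path $t\mapsto\prod_je^{2\pi ith_j}$ projects to a loop of unitaries in
$T^\omega$. The Bott class of this loop in $\K_0(T^\omega)=\R$ is
$\sum_j\tau(h_j)=0$ \cite{HS}. The boundary map sends this class to
$\pm[y]$, so $[y]=0$ in $\K_1(J_T)$. The embeddings of $\mathrm C(\T)$
defined by $u$ and $v$ have the class $(0,[y])$ in
$\KK(\mathrm C(\T),J_T)=\K_0(J_T)\oplus\K_1(J_T)$. By
Lemma~\ref{lem:lifts}(ii), $u$ and $v$ are conjugate in $T_\omega$.
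\end{proof}

\subsection{Comparison of two extensions}
Let $f:T\to T'$ and $E$ be as in Theorem~\ref{thm:lift}. We also write $f$
for the induced maps on matrices, ultrapowers and trace-kernel ideals.

\begin{lemma}\label{lem:kernel}
The map $f_*:\KK^*(E,J_T)\to\KK^*(E,J_{T'})$ is an isomorphism.
\end{lemma}
\begin{proof}
We first show that a sequence in $\U_0(\M_k(T))$ has zero class in
$\K_1(T_\omega)$; this is a case of \cite[Corollary~4.2]{KES}. Write
$T=M\fr D$ and let $w\in\U_0(\M_k(T))$. After a small perturbation, the
entries of $w$ lie in the algebra generated by $M$ and finitely many
intervals. Let $h$ be the coordinate of another interval, and put
$u=e^{2\pi ih}1_k$. The moments of $uw$ do not change when $u$ is multiplied
by a scalar in $\T$, so $uw$ is Haar. By Lemma~\ref{lem:haar}, $w$ is within
distance $1$ of a unitary $u^*\cdot\lambda zuz^*$. This is a product
$e^{ia}e^{ib}$ with $a,b$ self-adjoint of norm at most $2\pi$. The bound is
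uniform, which proves the claim. The claim holds for $T'$ as well.

Next, $f:T_\omega\to T'_\omega$ is an isomorphism on $\K_1$. Given unitaries
$w'_n\in\M_k(T')$, choose unitaries $w_n\in\M_k(T)$ with
$f_*[w_n]=[w'_n]$. The claim, applied to $(f(w_n)^*w_n')$, gives
surjectivity. If $f_*[(w_n)]=0$, then $[w_n]=0$ for $\omega$-almost all $n$,
and the claim gives injectivity.

It is also an isomorphism on $\K_0$. Given projections $p'_n\in\M_k(T')$,
the class $f_*^{-1}[p'_n]+[1]$ has trace in $[1,k+1]$. So it is represented
by a projection $p_n\in\M_{k+2}(T)$. Then $f(p_n)\sim p_n'\oplus1$, which
gives surjectivity. If $f_*[(p_n)]=f_*[(r_n)]$, then $[p_n]=[r_n]$ for
$\omega$-almost all $n$. Hence $p_n\sim r_n$ for these $n$, which gives
injectivity.

On the tracial ultrapowers $f$ induces the identity of $(\R,0)$. By the five
lemma, $J_T\to J_{T'}$ is an isomorphism on $\K_*$. Enlarging domain and
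codomain alternately, we see that this map has arbitrarily large
restrictions $I\to I'$, between separable subalgebras, that are isomorphisms
on $\K_*$. Apply the UCT to these restrictions and pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
\emph{Uniqueness in the ultrapower.}
Let $\phi,\psi:E\to T_\omega$ be embeddings with $f\phi=\Ad(z)f\psi$ for a
unitary $z\in T'_\omega$. We show that $\phi$ and $\psi$ are unitarily
equivalent. After conjugating $\psi$, we may assume $q\phi=q\psi$. Then
$q(z)$ lies in the relative commutant of $qf\psi(E)$. This is a von Neumann
algebra, so it contains a logarithm of $q(z)$. Thus $z=z_0e^{ih}$, where
$z_0\in1+J_{T'}$, $h=h^*$, and $q(h)$ commutes with $qf\psi(E)$. The maps
$\Ad(e^{ith})f\psi$ form a homotopy of lifts, so
$f_*[\phi,\psi]=[f\phi,f\psi]=0$. Now apply Lemmas~\ref{lem:kernel}
and~\ref{lem:lifts}(ii). Taking constant sequences, we obtain the
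injectivity in the theorem.

\emph{Existence in the ultrapower.}
Let $\phi':E\to T'$ be an embedding, regarded as a map into $T'_\omega$.
Choose an embedding $\theta:E\to T^\omega$, and a unitary conjugate $\phi''$
of $\phi'$ with $q\phi''=f\theta$. We pass to $2\times2$ matrices, where
Lemma~\ref{lem:kernel} remains valid by stability of $\KK$. Since
$f\theta\oplus0$ lifts, $f_*e(\theta\oplus0)=0$, and so
$e(\theta\oplus0)=0$. By Lemmas~\ref{lem:lifts}(i) and~\ref{lem:kernel},
$\theta\oplus0$ has lifts $\psi$ and $\Phi$ with
\[
 f_*[\Phi,\psi]=[\phi''\oplus0,f\psi].
\]
Then $[f\Phi,\phi''\oplus0]=0$, so $f\Phi$ is unitarily equivalent to
$\phi'\oplus0$. As $f_*$ is injective, $\Phi(1)$ is represented by
projections of class $[1_T]$. We may therefore conjugate $\Phi$ into the
form $\Phi_0\oplus0$ with $\Phi_0$ unital. Cutting down by $1\oplus0$ shows
that $f\Phi_0$ is unitarily equivalent to $\phi'$.

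\emph{Descent.}
Represent $\Phi_0$ by completely positive contractions $\phi_n:E\to T$,
using the Choi--Effros theorem. After passing to a subsequence, there are
unitaries $z_n\in T'$ with $\Ad(z_n)f\phi_n\to\phi'$. Since $f$ is isometric
and preserves the trace, each subsequence of $(\phi_n)$ defines an embedding
$E\to T_\omega$. Any two of these embeddings are unitarily equivalent, by
the first step.

Let $X\subset E$ be finite and $\varepsilon>0$. For all large $m$ and $n$,
some conjugate of $\phi_m$ is within $\varepsilon$ of $\phi_n$ on $X$.
Otherwise a sequence of bad pairs $(m,n)$ would give two inequivalent
embeddings. We can thus pass to a further subsequence and conjugate its
terms successively to make it converge. The limit is an embedding
$\phi:E\to T$ with $f\phi\au\phi'$.
\end{proof}

\section{Nielsen moves in the reservoir}\label{sec:nielsen}

\begin{proof}[Proof of Theorem~\ref{thm:nielsen}]
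For $w\in\U_0(M)$, let $d(w)$ be the infimum of $\|\theta(u)-\lambda uw\|$
over all $\lambda\in\T$ and all automorphisms $\theta$ that fix $M$.
Composing automorphisms gives $d(w_1w_2)\le d(w_1)+d(w_2)$. It is enough to
prove that
\begin{equation}\label{eq:quadratic}
 d(e^{ix})\le\tfrac12\|x\|^2\qquad(x=x^*\in M,\ \tau(x)=0).
\end{equation}
For then $d(e^{ix})\le m\,d(e^{ix/m})\le\|x\|^2/2m$ for every $m$, and these
exponentials together with the scalars generate $\U_0(M)$.

Fix $N\ge1$ and $\delta>0$. Write $D=D_1\fr\cdots\fr D_N$ and choose Haar
unitaries $v_k\in\U_0(D_k)$. Their product $v=v_1\cdots v_N$ is Haar. By
Lemma~\ref{lem:haar} we may assume that $\|u-v\|<\delta$, after conjugating
the whole decomposition by a unitary of $D$ and multiplying $v_1$ by a
scalar.

Put $a=e^{ix/N}$. Let $\theta$ be the product of partial conjugations that
fixes $M$ and is $\Ad(a^{1-k})$ on $D_k$. With $z_k=v_1\cdots v_k$ and
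$y_k=z_kxz_k^*$, we have
\[
 \theta(v)=(v_1a^{-1})(v_2a^{-1})\cdots(v_Na^{-1})\,a^N
 =e^{-iy_1/N}e^{-iy_2/N}\cdots e^{-iy_N/N}\,v\,e^{ix}.
\]
The $y_k$ are free, by Lemma~\ref{lem:free}(i). Set
$V(t)=e^{-ity_1/N}\cdots e^{-ity_N/N}$. Then $\|V''(t)\|\le\|x\|^2$, and
\eqref{eq:voic} gives
\[
 \|V'(0)\|=\frac1N\|y_1+\dots+y_N\|\le\frac{3\|x\|}{\sqrt N}.
\]
By Taylor's formula,
\[
 \|\theta(u)-ue^{ix}\|\le2\delta+\|V(1)-1\|
 \le2\delta+\frac{3\|x\|}{\sqrt N}+\frac12\|x\|^2 .
\]
Letting $\delta\to0$ and $N\to\infty$ proves \eqref{eq:quadratic}.
\end{proof}

Let $P$ be the free product of a finite or countable family $(A_i)_{i\in S}$
of nuclear traced algebras. Let $D'$ be a copy of $D$, written as a free
product of copies $D_i$ of $D$, $i\in S$. Fix Haar unitaries
$u_i\in\U_0(D_i)$. By Lemma~\ref{lem:free}(i), any embeddings
$\phi_i:A_i\to M$ into a traced algebra determine an embedding
\begin{equation}\label{eq:bracket}
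 \langle\phi_i\rangle:P\to M\fr D',\qquad
 a\mapsto u_i\phi_i(a)u_i^*\quad(a\in A_i).
\end{equation}

\begin{proposition}\label{prop:straighten}
Let $M=P\fr D$. Suppose that each embedding $\psi_i:A_i\to M$ is
approximately unitarily equivalent to the inclusion. Then
$\langle\psi_i\rangle$ is a limit of maps $\alpha|_P$, where $\alpha$ is a
$\K$-trivial automorphism of $M\fr D'$.
\end{proposition}
\begin{proof}
Fix a finite set $S_0\subset S$ and unitaries $w_i\in M$ for $i\in S_0$. It
suffices to find a $\K$-trivial $\alpha$ that is as close as we please to
$\Ad(u_iw_i)$ on the unit ball of $A_i$, for each $i\in S_0$.

We first correct the $\K_1$-classes. For $i\in S_0$, split $D$ into two
copies of itself. This gives $M=X\fr Y$ with $X$ and $Y$ stabilized,
$A_i\subset X$, and $A_j\subset Y$ for $j\ne i$. By \eqref{eq:K} and stable
rank one, $[w_i]=[ba]$ for some $a\in\U(X)$ and $b\in\U(Y)$. The
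corresponding partial conjugation is $\Ad(ba)$ on $A_i$ and fixes the other
$A_j$. Let $\gamma$ be the product of these automorphisms over $i\in S_0$.
Then $\gamma$ is $\K$-trivial, and on $A_i$ it equals $\Ad(z_i)$ for a
unitary $z_i\in M$ with $[z_i]=[w_i]$. Hence $w_iz_i^*\in\U_0(M)$.

Apply Theorem~\ref{thm:nielsen} in $M\fr D_i$ for each $i\in S_0$. Extend
the resulting automorphisms by the identity on the other $D_j$, and compose
them. This gives an automorphism $\theta$ of $M\fr D'$ that fixes $M$, with
$\theta(u_i)$ close to a scalar multiple of $u_iw_iz_i^*$. It is
$\K$-trivial because it fixes $M$.

Finally, let $\sigma$ be the product over $i\in S_0$ of the partial
conjugations of $A_i$ by $u_i$. Put
$\alpha=\theta\circ(\gamma\fr\id_{D'})\circ\sigma$. On $A_i$ this is
$\Ad(\theta(u_i)z_i)$, and $\theta(u_i)z_i$ is close to a scalar multiple of
$u_iw_i$.
\end{proof}

\section{Fusion and classification}\label{sec:class}

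We use Elliott's approximate intertwining in the following form. It is
analogous to Brown's theorem on near-homeomorphisms \cite{Brown}.

\begin{lemma}\label{lem:intertwine}
Let $f:A\to B$ and $g:B\to A$ be embeddings of traced algebras. If $gf$ and
$fg$ are limits of $\K$-trivial automorphisms, then there is an isomorphism
$A\to B$ inducing $f_*$.
\end{lemma}
\begin{proof}
A \emph{twist} of $f$ is a map $f'=\beta f\alpha$, where $\alpha$ and
$\beta$ are $\K$-trivial automorphisms. Define twists of $g$ in the same
way. Given $f'$ and a finite set $X\subset A$, choose a $\K$-trivial
$\gamma$ close to $gf$ on $\alpha(X)$. For the twist
$g'=\alpha^{-1}\gamma^{-1}g\beta^{-1}$, the map $g'f'$ is then close to the
identity on $X$. The same holds with $f$ and $g$ interchanged.

So we can choose twists $f_1,g_1,f_2,g_2,\dots$ in turn, together with
increasing finite sets $X_n\subset A$ and $Y_n\subset B$ with dense unions,
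such that $f_n(X_n)\subset Y_n$, $g_n(Y_n)\subset X_{n+1}$, and
\[
 \|g_nf_n(x)-x\|<2^{-n}\quad(x\in X_n),\qquad
 \|f_{n+1}g_n(y)-y\|<2^{-n}\quad(y\in Y_n).
\]
Then $\|f_{n+1}(x)-f_n(x)\|<2^{1-n}$ on $X_n$, and similarly for the $g_n$
on $Y_n$. The two sequences converge to mutually inverse maps. Every $f_n$
induces $f_*$, so the limit does too.
\end{proof}

\begin{theorem}[Fusion]\label{thm:fusion}
Let $P$ be the free product of a nonempty finite or countable family
$(A_i)$ of nuclear UCT traced algebras. Let $F$ be a core, and let $\chi$ be
an isomorphism from the data of $P$ to those of $F$. Then there is an
isomorphism $P\fr D\to F\fr D$ inducing $\chi$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:cores}(ii), there are embeddings $\phi_i:A_i\to F$
inducing the composites $\K_*(A_i)\to\K_*(P)\xrightarrow{\chi}\K_*(F)$. Put
\[
 f=\langle\phi_i\rangle:P\to F\fr D'
\]
as in \eqref{eq:bracket}. By \eqref{eq:K}, $f$ induces $\chi$. Let $D''$ be
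a further copy of $D$. The map
\[
 f'=f\fr\id_{D''}:P\fr D''\to F\fr D'\fr D''
\]
is an embedding of stabilized algebras and an isomorphism on $\K_*$.
Theorem~\ref{thm:lift} gives an embedding $g:F\to P\fr D''$ such that $f'g$
is approximately unitarily equivalent to the inclusion of $F$. It follows
that
\[
 f'g\phi_i\au\phi_i\au\Ad(u_i)\phi_i=f'|_{A_i}.
\]
By the injectivity in Theorem~\ref{thm:lift}, $g\phi_i$ is approximately
unitarily equivalent to the inclusion of $A_i$ in $P\fr D''$.

Consider the two composites
\[
 h_P=(g\fr\id_{D'})f=\langle g\phi_i\rangle,\qquad
 h_F=(f\fr\id_{D''})g .
\]
For $X=P$ and for $X=F$, the map $h_X:X\to X\fr D'\fr D''$ is a limit of
restrictions of $\K$-trivial automorphisms $\alpha_n$. For $P$ this is
Proposition~\ref{prop:straighten}. For $F$ the $\alpha_n$ can be taken
inner. Hence $h_X\fr\id_D$ is the limit of $(\alpha_n\fr\id_D)j$, where $j$
is the inclusion of $X\fr D$ in $X\fr D'\fr D''\fr D$. By
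Lemma~\ref{lem:free}(iii), $j$ is a limit of isomorphisms that fix $X$.

Choose isomorphisms $s':D'\fr D\to D$ and $s'':D''\fr D\to D$, and set
\begin{align*}
 \tilde f&=(\id_F\fr s')(f\fr\id_D):P\fr D\to F\fr D,\\
 \tilde g&=(\id_P\fr s'')(g\fr\id_D):F\fr D\to P\fr D.
\end{align*}
Then $\tilde g\tilde f$ is $h_P\fr\id_D$ followed by an isomorphism that
fixes $P$. Likewise $\tilde f\tilde g$ is $h_F\fr\id_D$ followed by an
isomorphism that fixes $F$. Both are therefore limits of $\K$-trivial
automorphisms. Since $\tilde f$ induces $\chi$, Lemma~\ref{lem:intertwine}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)--(iii)}]
Part (i) follows from Theorems~\ref{thm:cores}(i) and~\ref{thm:fusion}.

For (ii), let $\eta$ be a morphism from the data of $A$ to those of $B$. If
$\eta$ is invertible, choose a core $F$ and an isomorphism $\chi$ from the
data of $B$ to those of $F$. Theorem~\ref{thm:fusion} realizes $\chi\eta$
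and $\chi$ by isomorphisms $A\to F\fr D$ and $B\to F\fr D$. The first,
followed by the inverse of the second, induces $\eta$. For general $\eta$,
write $A=F\fr D$ and $B=F'\fr D$ by (i). Theorem~\ref{thm:cores}(ii)
realizes $\eta$ by an embedding $\phi:F\to F'$, and $\phi\fr\id_D$ is the
required map.

For (iii), note that $D$ is generated by a countable free semicircular
family. Shlyakhtenko's theorem \cite[Theorem~5.2]{Sh} states that
\begin{equation}\label{eq:absorb}
 X_1\fr X_2\cong X_1\fr X_2\fr D
\end{equation}
whenever the traced algebras $X_1$ and $X_2$ contain Haar unitaries. Let
$X_1$ be one of the two given factors and $X_2$ the product of all the
others.
\end{proof}

\begin{remark}
In \cite{ELN} the reservoir may also be an infinite free product $R$ of
nuclear UCT traced algebras with the data of $\C$. These are required to
contain self-adjoint elements $a_j$ whose largest atoms $\beta_j$ satisfy
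$\sum_j(1-\beta_j)=\infty$. This gives nothing new. By \cite{BV}, a finite
sum of the $a_j$ has no atoms once the corresponding $1-\beta_j$ add up to
more than $1$. So two disjoint subproducts of $R$ contain Haar unitaries,
and $R\cong R\fr D\cong D$ by \eqref{eq:absorb} and
Theorem~\ref{thm:main}(ii).
\end{remark}

\section{Range and models}\label{sec:range}

\subsection{Corners}
The next lemma is obtained in \cite[Section~8]{ELN} from a stabilization
argument for real Hilbert modules. We use Pe\l czy\'nski's decomposition
method \cite{Pelczynski} instead.

\begin{lemma}\label{lem:corner}
Let $F$ be a simple traced algebra and $p\in\M_n(F)$ a nonzero projection.
Then $p\M_n(F\fr D)p\cong p\M_n(F)p\fr D$ for the normalized traces.
\end{lemma}
\begin{proof}
Put $L=\M_n(F)$ and $e=e_{11}$. After enlarging $n$, we may assume that $e$
is equivalent to a subprojection of a finite orthogonal sum $p'\in L$ of
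projections equivalent to $p$. Let $(s_j)$ be a free standard semicircular
family generating $D$, and let $\E:L\fr D\to L$ be the trace-preserving
expectation. Then $\E(s_jbs_k)=\delta_{jk}\tau(b)$ for $b\in L$. By the Wick
formula \cite{ShA}, the covariance $\E(xy)$ on the linear span $V$ of the
sets $Ls_jL$ determines all $L$-valued moments of elements of $V$.

For self-adjoint $L$-subbimodules of $V$, write $W\cong W'$ if there is a
bimodule isomorphism preserving adjoints and covariances. Such a map extends
to an isomorphism $\Cs(L,W)\to\Cs(L,W')$ that fixes $L$. Since $\E$ is
faithful, it suffices to match self-adjoint generators with the same values
of $\E(xby)$. The symbol $\oplus$ will denote a direct sum with zero mixed
covariances.

For a nonzero projection $t\in L$, let $V_t$ be the bimodule generated by
the elements $ts_jt$. They satisfy
\begin{equation}\label{eq:cov}
 \E\big((ts_jt)\,b\,(ts_kt)\big)=\delta_{jk}\tau(tb)t .
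\end{equation}
It follows that $t\,\Cs(L,V_t)\,t\cong tLt\fr D$ by a map fixing $tLt$. We
need two more properties.

(a) If $t\le r$, then $V_r\cong V_r\oplus V_t$. Indeed, the elements
$rs_jr-ts_jt$ have zero covariance with $V_t$, so $V_t$ is a direct summand
of $V_r$. Reindexing the $s_j$ gives $V_t\cong V_t\oplus V_t$.

(b) If $r$ is a finite orthogonal sum of projections equivalent to $t$, then
$V_r\cong V_t$. Write $r=\sum_av_av_a^*$ with $v_a^*v_c=\delta_{ac}t$. The
elements $x^j_{ac}=v_a^*s_jv_c$ generate $V_r$, and
\[
 \E(x^j_{ac}\,b\,x^k_{c'a'})=\delta_{jk}\delta_{aa'}\delta_{cc'}\tau(tb)t .
\]
So the countable family formed by the $x^j_{aa}$, and by
$\sqrt2\operatorname{Re}x^j_{ac}$ and $\sqrt2\operatorname{Im}x^j_{ac}$ for
$a<c$, has the covariances \eqref{eq:cov}.

By (a) and (b),
\[
 V_p\cong V_{p'}\cong V_{p'}\oplus V_e\cong V_p\oplus V_1\cong V_1\cong V_e .
\]
Thus $\Cs(L,V_p)\cong\Cs(L,V_e)\cong\M_n(F\fr D)$ by maps that fix $L$. Now
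cut down by $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iv), (v)}]
Write $A=F\fr D$ with $F$ a core. A nonzero projection over $A$ has positive
trace, so its class is that of a projection $p$ over $F$. The two
projections are equivalent. By Lemma~\ref{lem:corner}, the corner is
$E\fr D$ with $E=p\M_n(F)p$. This is a core, since all the defining
properties pass to full corners (see \cite{TW} for $\mathcal Z$-stability).
A unital algebra strongly Morita equivalent to $A$ is a corner of a matrix
algebra over $A$. This proves (iv).

The conditions in (v) are necessary because $A$ is admissible. Conversely,
Theorem~\ref{thm:cores}(i) gives a core $F$ with the prescribed data. Both
$F$ and $\mathcal Z$ contain Haar unitaries \cite[Corollary~B]{Thiel}. So
$F\fr\mathcal Z\cong F\fr\mathcal Z\fr D$ by \eqref{eq:absorb}, and this
algebra has the data of $F$ by \eqref{eq:K}.
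\end{proof}

\subsection{Type I models}
What remains is a computation with \eqref{eq:K}, for which we follow
\cite[Section~10]{ELN}. A compact metrizable space without isolated points
will carry a nonatomic probability measure of full support. Its algebra of
continuous functions then contains a Haar unitary
\cite[Theorem~A]{Thiel}. Homogeneous algebras carry the integral of the
normalized fibre trace.

Adjoining a standard block adds a cyclic direct summand to one $\K$-group.
The spaces $S^1$ and $T_{\mathrm{III},m}$ add $\Z$ and $\Z/m$ to $\K_1$, and
$T_{\mathrm{II},m}$ adds $\Z/m$ to $\K_0$. The sphere $S^2$ adds to $\K_0$ a
free generator of trace $0$. Two intervals of masses $t$ and $1-t$ add a
free generator of trace $t$. A generator can be changed by a multiple of
$[1]$. So one standard block adds a free generator of any prescribed real
trace.

For countable abelian groups $H_0,H_1$, there is a second countable locally
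compact space $Z$ with $\K^j(Z)=H_j$ \cite[Section~23.10]{Blackadar}. We may
assume $Z\neq\emptyset$ by adding a copy of $[0,1)$. Let $Y(H_0,H_1)$ be the
one-point compactification of $Z\times\R^2$. It is connected and metrizable,
has no isolated points, and has reduced $\K$-groups $H_0,H_1$.

\begin{lemma}\label{lem:models}
Let $(G_0,u,G_1,\rho)$ be as in Theorem~\ref{thm:cores}\textup{(i)}, with
$G_0$ finitely generated of rank $r$.
\begin{enumerate}
\item These are the data of a free product of $\max\{2,r\}$ type~I traced
algebras, each containing a Haar unitary.
\item If $G_1$ is finitely generated, they are the data of a finite free
product of a Moore corner and standard blocks, two of which are intervals.
\end{enumerate}
If $\Z u$ is a direct summand of $G_0$, the factors in \textup{(i)} can be
taken commutative, and the Moore corner in \textup{(ii)} can be omitted.
\end{lemma}
\begin{proof}
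Write $G_0=\Z v\oplus H\oplus\Z^{r-1}$, where $H$ is the torsion subgroup
and $u=dv+t$ with $d\ge1$ and $t\in H$. If $\Z u$ is a direct summand, take
$v=u$. Choose a finite wedge $X_0$ of spaces $T_{\mathrm{II},m}$ with
$\widetilde\K^0(X_0)=H^2(X_0;\Z)=H$. Let $L$ be a line bundle on $X_0$ with
$[L]-1=t$. The Moore corner $\Gamma(\End(\mathbf1^{d-1}\oplus L))$ has
$\K_0=\Z v\oplus H$, unit $dv+t$, and $\K_1=0$. Its pairing is the rank
divided by $d$, which agrees with $\rho$.

For (i), pull the bundle back to $X_0\vee Y(0,G_1)$. This changes $\K_1$ to
$G_1$. Adjoin $r-1$ standard blocks for the remaining generators, or one
interval if $r=1$. For (ii), keep the Moore corner. Adjoin standard blocks
for $\Z^{r-1}$ and for $G_1$, and two intervals. If $v=u$, then $d=1$, so
the factors in (i) are commutative. In that case the Moore corner can be
replaced by the blocks $T_{\mathrm{II},m}$ that make up $X_0$.
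\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(vi)}]
The products in Lemma~\ref{lem:models} absorb $D$ by part (iii). Together
with part (ii), this proves the two assertions on finite generation.

In general, exhaust $\K_*(A)$ by increasing finitely generated subgroups,
with $[1]$ in degree zero at every stage. Theorem~\ref{thm:cores} gives
cores $F_n$ with these data, and embeddings $F_n\to F_{n+1}$ inducing the
inclusions. The limit $F$ is a nuclear UCT traced algebra with the data of
$A$. By part (ii),
\[
 A\cong F\fr D=\varinjlim(F_n\fr D).
\]
Each $F_n\fr D$ is isomorphic to a product as in
Lemma~\ref{lem:models}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comm}]
For a compact metrizable space $X$, the rank map splits. Hence
$\K_0(\mathrm C(X))=\mathrm C(X,\Z)\oplus\ker(\operatorname{rank})$, and
every trace vanishes on the second summand. Exhaust $\mathrm C(X,\Z)$ using
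a refining sequence of finite clopen partitions that starts with $\{X\}$.
Each stage has a free complement in the next, so $\mathrm C(X,\Z)$ has a
basis containing $1$. By \eqref{eq:K}, the stated condition is necessary.

Conversely, given such data with degree-one group $G_1$, start with
$\mathrm C(Y(H,G_1))$. Adjoin one standard block for each basis element of
$G$ other than $[1]$. The product has the prescribed data.

Finally, $\Z[1]$ is a direct summand of $\K_0(A)$, and hence of every
subgroup containing it. The last sentence of Lemma~\ref{lem:models} gives
the commutative models. Nonatomic measures provide Haar unitaries, as noted
above.
\end{proof}

\end{document}
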